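# A short proof of Globevnik's degree criterion for holomorphic extendibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a bounded finitely connected plane domain without isolated boundary points. Globevnik proved that a continuous function on the boundary extends holomorphically through $D$ if and only if adding a holomorphic function to it never produces a negative degree. We give a short proof. It needs neither the invertibility of the period matrix nor the generic choice of a base point, which are the two main steps of the original argument. We also show that bounded test functions suffice.

## 1. Introduction

Let $D\subset\mathbb C$ be a bounded domain with boundary $bD$. A function on $bD$ *extends holomorphically through $D$* if it has a continuous extension to $\overline D$ that is holomorphic on $D$.

"Near $bD$" means on $D\setminus Q$ for some compact $Q\subset D$. If $\Psi$ is continuous and zero-free on $D\setminus Q$, then $2\pi\deg\Psi$ is the change of argument of $\Psi$ along the oriented boundary of any smoothly bounded domain $D'$ with $Q\subset D'\Subset D$.

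**Theorem** (Globevnik [G4, Theorem 1.5]). *Let $D\subset\mathbb C$ be a bounded, finitely connected domain without isolated boundary points. Let $f$ be continuous on $bD$, and let $\tilde f$ be a continuous extension of $f$ to $\overline D$. Then $f$ extends holomorphically through $D$ if and only if $\deg(\tilde f+h)\ge0$ for every holomorphic function $h$ on $D$ such that $\tilde f+h$ is bounded away from zero near $bD$.*

### Previous results

Criteria of this kind go back to Alexander and Wermer [AW] and Stout [S]. For the disc, with polynomial $h$, the criterion is due to Wermer [W] for smooth $f$ and to Globevnik [G1] for continuous $f$. Khavinson [K] gave a shorter proof for the disc, using badly approximable functions.

Globevnik [G2] treated domains bounded by finitely many disjoint Jordan curves, with $h$ continuous on $\overline D$. That version fails for a slit disc, by an example of Stout (see [G4, §1]).

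The only proof of the full theorem known to me is the one in [G4]. It finds a point $a\in D$ and a function $h$ such that $\operatorname{Re}[(z-a)(\tilde f+h)]$ tends to a nonzero constant at each of the $n$ boundary components. This forces $\deg(\tilde f+h)=-1$. For $n=1$ the construction takes a few lines. For $n>1$ it needs two further arguments.

1. The period matrix of the harmonic measures is shown to be invertible, without any smoothness of $bD$ [G4, §2]. It is used to correct the harmonic extensions of $f$ and $zf$. This yields $n$ boundary constants that depend on $a$.
2. Each constant is shown to vanish only for a nowhere dense set of points $a$, by real-analytic continuation and a case analysis on the boundary. This is the proof of [G2, Lemma 6.1], which [G4] invokes. One then chooses $a$ generically and rotates $f$.

### What is new

The proof below does without both arguments.

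We only take a nonzero solution of $n-1$ homogeneous linear equations in $n$ unknowns. This gives *one* nonzero boundary constant, and the main observation is that one is enough. A small perturbation moves all the vanishing constants off zero, and the component with the nonzero constant absorbs the error. The perturbation comes from the Riemann mapping theorem and Runge's theorem, in a short lemma that does not involve $f$.

The point $a$ is chosen exactly as in the simply connected case and is never varied. Only textbook results are quoted.

Section 4, which is not needed for the theorem, adds a sharpening that is not stated in [G4]: *it suffices to test bounded $h$.*

Step 1 below and the device of controlling a real part and then dividing by $z-a$ are Globevnik's [G1, G2]. He traces the device to Cohen's proof of Wermer's maximality theorem. Linear dependence is also used to remove periods in [G3, Proposition 3.1]. There $f$ is multiplied by a nonconstant function, which leads to a criterion with the larger test family $pf+q$.

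## 2. Standard facts

For continuous functions without zeros near $bD$, the degree has the following properties.

- **(D1)** $\deg(\Psi_1\Psi_2)=\deg\Psi_1+\deg\Psi_2$.
- **(D2)** If $\Psi$ is holomorphic on $D$, then $\deg\Psi$ is its number of zeros. This is the argument principle.
- **(D3)** If $\operatorname{Re}\Psi$ has no zeros near $bD$, then $\deg\Psi=0$. Indeed, for large $D'$, each curve of $bD'$ is mapped into the open right or left half-plane.

Let $D$ be as in the theorem. Let $K_1,\dots,K_n$ be the components of its complement in the Riemann sphere $\widehat{\mathbb C}$. The compact sets $\Gamma_i=K_i\cap bD$ partition $bD$. No $K_i$ is a single point, since that point would be isolated in $bD$. We use two facts about harmonic functions.

- **(H1)** Since no $K_i$ is a point, the Dirichlet problem on $D$ is solvable. Every continuous $\varphi$ on $bD$ has a unique continuous extension $H\varphi$ to $\overline D$ that is harmonic on $D$ [C, Ch. X, §4].
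- **(H2)** A real harmonic function $v$ on $D$ is the real part of a holomorphic function if and only if its $n-1$ *periods* $\int_{\gamma_l}(v_x\,dy-v_y\,dx)$ vanish. Here $\gamma_1,\dots,\gamma_{n-1}$ is a homology basis of $D$ [A, Ch. 4].

We use Runge's theorem in its polynomial form. If $E\subset\mathbb C$ is compact and $\mathbb C\setminus E$ is connected, then every function holomorphic near $E$ is a uniform limit on $E$ of polynomials [C, Ch. VIII].

## 3. The proof

**Lemma.** *Given $a\in D$ and an index $j$, there is a bounded holomorphic function $k$ on $D$ such that $k(a)=0$ and $\operatorname{Re}k>1/2$ near $\Gamma_i$ for every $i\ne j$.*

*Proof.* The set $\Omega=\widehat{\mathbb C}\setminus K_j$ is $D$ with the other $K_i$ filled in. It is a simply connected domain whose complement has more than one point. So there is a conformal map $\psi$ of $\Omega$ onto the unit disc $\mathbb D$ with $\psi(a)=0$.

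The compact set $E=\psi(\Omega\setminus D)\subset\mathbb D$ does not contain $0$. Its complement in $\mathbb C$ is connected, because $\mathbb D\setminus E=\psi(D)$ is connected. By Runge's theorem there is a polynomial $p$ with $|p(w)-1/w|<1/2$ on $E$.

The function $k=\psi\cdot(p\circ\psi)$ is bounded and holomorphic on $\Omega$, and $k(a)=0$. It satisfies $|k-1|<1/2$ on $\Omega\setminus D=\bigcup_{i\neq j}K_i$, and hence on a neighbourhood of that set. ∎

### Necessity

Let $F$ be the holomorphic extension of $f$, and let $\tilde f+h$ be bounded away from zero near $bD$. Then $(F+h)/(\tilde f+h)\to1$ at $bD$. By (D1)–(D3), $\deg(\tilde f+h)=\deg(F+h)\ge0$.

### Sufficiency

Suppose that $f$ does not extend holomorphically. We construct a holomorphic $h$ such that $\tilde f+h$ is bounded away from zero near $bD$ and has degree $-1$.

**Step 1: the point $a$.** The function $Hf$ is not holomorphic, so
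$$\Delta(z\,Hf)=4\,\partial(Hf)/\partial\bar z\not\equiv0 .$$
Hence $z\,Hf$ differs from the harmonic function $H(zf)$ at some $a\in D$. In other words, $H[(z-a)f](a)\ne0$.

Multiplying $f$ and $\tilde f$ by a nonzero constant does not affect the problem, so we may assume that this value is $1$. Then
$$\varphi=\operatorname{Re}[(z-a)f]\qquad\text{satisfies}\qquad (H\varphi)(a)=1 .$$

**Step 2: one nonzero constant.** Regard $c\in\mathbb R^n$ as the function on $bD$ equal to $c_i$ on $\Gamma_i$. Put
$$t=(Hc)(a),\qquad v=Hc-t\,H\varphi .$$
The real harmonic function $v$ vanishes at $a$ and depends linearly on $c$. Its $n-1$ periods are linear forms in $n$ variables, so they all vanish for some $c\neq0$.

Fix such a $c$. By (H2), $v=\operatorname{Re}g$ with $g$ holomorphic on $D$. After subtracting an imaginary constant, we have $g(a)=0$.

Put $B=t(z-a)\tilde f$. The function $\operatorname{Re}B+v$ is continuous on $\overline D$, with boundary values $t\varphi+(c-t\varphi)=c$. Thus
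$$\operatorname{Re}(B+g)\to c_i\quad\text{as }z\to\Gamma_i\qquad(1\le i\le n).\tag{1}$$

**Step 3: one is enough.** Choose $j$ with $c_j\ne0$, and take $k$ from the Lemma. Choose $\varepsilon>0$ so small that $\varepsilon\sup_D|k|<|c_i|$ whenever $c_i\neq0$. Put
$$G=g+\varepsilon k,\qquad W=B+G .$$
By (1), as $z\to\Gamma_i$:

- if $c_i\ne0$, then $\liminf|\operatorname{Re}W|\ge|c_i|-\varepsilon\sup_D|k|>0$;
- if $c_i=0$, then $i\ne j$, and so $\liminf\operatorname{Re}W\ge\varepsilon/2$.

Hence $\operatorname{Re}W$ is bounded away from zero near $bD$, and $\deg W=0$ by (D3).

**Step 4: divide by $z-a$.** Since $G(a)=0$, the function $h_0=G/(z-a)$ is holomorphic on $D$. Since $D$ is bounded,
$$t\tilde f+h_0=\frac{W}{z-a}$$
is bounded away from zero near $bD$. By (D1) and (D2) its degree is $-1$.

A holomorphic function cannot have negative degree, so $t\ne0$. Therefore $h=h_0/t$ has the required properties. This proves the theorem. ∎

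## 4. Bounded test functions suffice

By Stout's example, the test functions cannot in general be required to be continuous on $\overline D$. They can be required to be bounded.

**Proposition.** *Let $D$, $f$ and $\tilde f$ be as in the theorem. If $f$ does not extend holomorphically through $D$, then there is a bounded holomorphic function $h$ on $D$ such that $\tilde f+h$ is bounded away from zero near $bD$ and $\deg(\tilde f+h)=-1$.*

*Proof.* Keep the notation of Section 3. The functions $B$ and $\operatorname{Re}G=v+\varepsilon\operatorname{Re}k$ are bounded on $D$. The functions $1/W$ and $G/W=1-B/W$ are bounded near $bD$. So we can choose $\delta>0$ such that
$$\operatorname{Re}(1+\delta G)\ge\tfrac12\ \text{ on }D,\qquad |\delta BG/W|\le\tfrac12\ \text{ near }bD .$$
The function
$$G_\delta=\frac{G}{1+\delta G}=\frac1\delta\Bigl(1-\frac1{1+\delta G}\Bigr)$$
is bounded and holomorphic on $D$, and it vanishes at $a$. Near $bD$ we have
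$$B+G_\delta=\frac{W}{1+\delta G}\,\Bigl(1+\frac{\delta BG}{W}\Bigr).$$

The first factor has the bounded reciprocal $1/W+\delta G/W$, and the second has real part at least $1/2$. So $B+G_\delta$ is bounded away from zero near $bD$. By (D1) and (D3) its degree is $0$. As in Step 4, the bounded function $h=G_\delta/(t(z-a))$ has the required properties. ∎
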